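# Generic blow-up for the Boussinesq system in a sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elgindi and Jeong constructed finite-energy Lipschitz solutions of the inviscid Boussinesq system that blow up at the corner of a sector. Their angular profiles satisfy five sign conditions. We show that, for opening angles at most $\pi/2$, blow-up occurs for an open and dense set of profiles with positive density. It also occurs for every nonnegative analytic density profile released from rest, except the hydrostatic ones. For every angle below $\pi$ we give a necessary and sufficient condition for blow-up in two monotone classes. This yields singular solutions whose vorticity and density vanish near the walls, which solves Problem 8 of Drivas and Elgindi.

## 1. Introduction

Fix $\zeta>0$ and let $\Omega=\{|x_2|<\zeta x_1\}$, a sector of opening $2\arctan\zeta$. We study

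$$\partial_tu+u\cdot\nabla u+\nabla p=-\rho e_1,\qquad \partial_t\rho+u\cdot\nabla\rho=0,\qquad \operatorname{div}u=0, \tag{1.1}$$

with $u$ tangent to $\partial\Omega$. As in [EJ], all solutions are *symmetric*: $u_1,\rho$ are even and $u_2$ is odd in $x_2$. We write $\omega=\partial_1u_2-\partial_2u_1$.

With $z=x_2/x_1$, scale-invariant solutions have the form $\omega=g(z,t)$, $\rho=x_1Q(z,t)$, $u=\nabla^\perp(x_1^2F(z,t))$. On $I=[0,\zeta]$ they satisfy

$$\begin{gathered}g_t+2Fg_z=Q_z,\qquad Q_t+2FQ_z=F_zQ,\\ (1+z^2)F_{zz}-2zF_z+2F=g,\qquad F(0)=F(\zeta)=0.\end{gathered}\tag{1.2}$$

This is the one-dimensional system of [EJ], where the variables are $\theta=\arctan z$ and $P=Q\cos\theta$.

A *profile* is an initial datum $(g,Q)|_{t=0}=(g_0,q)\in C^1(I)\times C^2(I)$ with $g_0(0)=q'(0)=0$. Its lifespan is denoted by $T^*$. The *hydrostatic* profiles, with $g_0=0$ and $q$ constant, are stationary.

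### Previous results

Let $\|f\|_{\mathring C^\alpha}=\|f\|_\infty+[\,|x|^\alpha f\,]_{C^\alpha}$, where $0<\alpha<1$. Elgindi and Jeong [EJ] proved that symmetric data with $\omega_0,\nabla\rho_0\in\mathring C^\alpha$ have a unique local solution in this class. It continues as long as $\int\|\nabla u\|_\infty dt<\infty$. For $\zeta=1$ they proved blow-up for smooth profiles with

$$g_0,\ \partial_\theta g_0,\ P_0,\ \partial_\theta P_0,\ P_0+\partial_\theta^2P_0\ \ge0,\qquad q(\zeta)>q(0), \tag{1.3}$$

and for their finite-energy truncations. They extended the argument to all $\zeta$. They also wrote that "it is expected that almost all initial data blows up, unless $P_0$ is trivial" [EJ, §4].

Their mechanism uses the density at the wall. Drivas and Elgindi [DE, Problem 8] asked for scale-invariant blow-up, for $\zeta=1$, with vorticity and density gradient vanishing on $\partial\Omega$. This is restated as open in [AGJ], and I know of no later solution.

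Singularities are now known for much smoother data:

- Chen and Hou treated the half-plane, with $C^{1,\alpha}$ data [CH1] and then, with computer assistance, smooth data [CH2].
- Elgindi and Pasqualotto [EP] treated $C^{1,\alpha}$ data on $\mathbb R^2$.
- Cascade constructions gave forced blow-up [CLM, AB]. They then gave unforced blow-up from smooth data on $\mathbb T^2$ (Chen, Hou and Xiang) and on $\mathbb R^2$ (Shao, Wei and Zhang). In the latter result the initial velocity is arbitrary and the density is constructed; see [SWZ, §1].

These works construct special data, or small neighbourhoods of a special profile. We do not improve their regularity: our solutions, like those of [EJ], are only Lipschitz at the corner. We address instead the question of *which* data blow up.

### New results

**Theorem 1 (generic blow-up).** *Let $0<\zeta\le1$.*

*(a) For every $0<\alpha<1$, the profiles with $T^*<\infty$ contain an open and dense subset of*
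$$\{\text{profiles }(g_0,q)\in C^{1,\alpha}(I)\times C^{2,\alpha}(I):\ q>0\}.$$

*(b) Suppose $g_0=0$ and $0\le q\in C^\infty(I)$, $q\not\equiv0$. If $q''$ has no zero of infinite order in $\{q>0\}$, then $T^*<\infty$. In particular, every nonconstant real-analytic $q\ge0$ blows up from rest.*

*(c) Suppose $g_0,q$ are smooth, $q>0$ and $g_0'q''\ge0$. If $g_0'$ and $q''$ do not both vanish to infinite order at any point, then $T^*<\infty$.*

Part (a) proves the expectation of Elgindi and Jeong for positive density profiles. It includes their main domain $\zeta=1$ and uses the profile space of [EJ, §5]. The dense set we exhibit consists of profiles that are not smooth; parts (b) and (c) concern smooth ones. I do not prove genericity for $\zeta>1$ or for $q$ taking negative values.

**Theorem 2 (sharp criterion at every angle).** *Let $\zeta>0$, and let $(g_0,q)$ be a profile with $q\ge0$, $q\not\equiv0$.*

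*(a) If $g_0\ge0$ and $q'\ge0$, then $T^*<\infty$ if and only if the profile is not hydrostatic.*

*(b) If $g_0\le0$ and $q'\le0$, put $\delta(a)=q(0)-q(a)+\int_0^a|g_0|$. Then*
$$T^*<\infty\iff\int_0^\zeta a^{-3/4}\log_+\frac1{\delta(a)}\,da<\infty. \tag{1.4}$$

Part (a) covers all data satisfying (1.3), and needs neither $\partial_\theta g_0\ge0$ nor $P_0+\partial_\theta^2P_0\ge0$. By part (b), the smooth profile $g_0=0$, $q=1-\exp(-z^{-\beta})$, $\beta>0$, blows up exactly when $\beta<1/4$. So Theorem 1(b) would be false without a restriction on flat points.

We say that $(u_0,\rho_0)$ has *tangent profile* $(g_0,q)$ if $\omega_0-g_0(z)\to0$ and $\nabla(\rho_0-x_1q(z))\to0$ as $x\to0$. Here $g_0$ is extended oddly and $q$ evenly.

**Theorem 3 (localization).** *Let $(u,\rho)$ be a symmetric solution of (1.1) in $\Omega\cap\{|x|<1\}$ for $0\le t<T$. Assume that $\nabla u,\nabla\rho$ are bounded on compact time intervals, and that the datum has a tangent profile with $T^*<\infty$. Then $T\le T^*$.*

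*The same holds for the axisymmetric three-dimensional Euler equations. In that case $\varrho=1+x_1$ is the distance to the axis, $u$ is the meridian velocity, and $\rho=-(\varrho u^{\rm swirl})^2$.*

**Corollary 4 (finite-energy blow-up).** *Let $\chi$ be a smooth radial cutoff, supported in $\{|x|<1\}$ and equal to $1$ near $0$. In each case below, the finite-energy solution of [EJ] satisfies $\int_0^T\|\nabla u\|_\infty dt=\infty$ for some $T<\infty$.*

*(i) $(\omega_0,\rho_0)=\chi\cdot(g_0,x_1q)+(\tilde\omega,\tilde\rho)$, where $(g_0,q)\in C^{1,\alpha}\times C^{2,\alpha}$ is any blow-up profile from Theorems 1 and 2. The remainder is any symmetric, compactly supported pair with $\tilde\omega,\nabla\tilde\rho\in C^\alpha$ vanishing at $0$. Thus, for $\zeta\le1$, blow-up holds on an open dense set of such data with $q>0$.*

*(ii) $\zeta>0$ is arbitrary, $u_0=0$, and $\rho_0=\chi x_1q(z)$, where $0<b<\zeta$ and*
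$$q(z)=e^{-1/(b^2-z^2)}\mathbf 1_{|z|<b}.$$
*For this solution, and for the scale-invariant one, $\omega$ and $\rho$ vanish in a conical neighbourhood of the walls at every time before blow-up. This solves [DE, Problem 8].*

**Method and credit.** The reduction (1.2) and the idea of localization come from [EJ]. The linear system (2.4) below is a Lagrangian form of their equations for $\partial_\theta g$ and $P+\partial_\theta^2P$.

We prove that this linear system is hyperbolic along every trajectory by finding an increasing quadratic form, as in the criteria of Lewowicz and Wojtkowski. A global solution must then have data extremely close to the stable direction on a relatively large set.

For scale-invariant Euler flows, a related positivity of the pressure term is used in [EMS], and the projective coordinate $z$ is used in [CFQ].

## 2. Lagrangian form

Write $w=F_z$, $k=(1+z^2)^{-1}$ and $D_t=\partial_t+2F\partial_z$. Constants $c,C>0$ may depend on $\zeta$, $\alpha$ and the profile, but not on time.

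Differentiating the elliptic equation gives $F_{zzz}=kg_z$, and $F_{zz}(0)=g(0)$. Hence

$$w_z(z)=k\,g(z)+\int_0^z\frac{2s\,g(s)}{(1+s^2)^2}\,ds,\qquad \int_Iw\,dz=0. \tag{2.1}$$

Let $\dot Z=2F(Z,t)$ with $Z(a,0)=a$, and put $Y=Z_a^{-1/2}$ and $\gamma=g(Z,t)$. In Lagrangian formulas, Eulerian quantities are evaluated at $Z$. Then

$$\dot Y=-wY,\qquad Q=q/Y,\qquad \dot\gamma=q'Y-qY_a,\qquad \int_IY^{-2}da=\zeta. \tag{2.2}$$

For $v=Y_a/Y$ and $S=Y_{aa}/Y=v_a+v^2$, differentiation gives

$$\dot v=-w_zY^{-2},\qquad \dot S=-w_{zz}Y^{-4}=-k\gamma_aY^{-2}. \tag{2.3}$$

Thus $m=\gamma_a$ and $n=q''-qS$ satisfy

$$\dot m=Yn,\qquad \dot n=kq\,Y^{-2}m,\qquad (m,n)|_{t=0}=(g_0',q''). \tag{2.4}$$

After the substitution $z=Z(a)$ in (2.1), the equations for $(\gamma,\log Y)$ form an ODE in $C^1\times C^2$ whose right side is Lipschitz on bounded sets. This gives local existence and uniqueness. The conditions $\gamma=Y_a=0$ at $a=0$ persist.

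Suppose $\int_0^T\|w\|_\infty dt<\infty$ with $T<\infty$. Then $Y^{\pm1}$ are bounded. By (2.3) and (2.4), so are $m,n,S$, and the solution continues. Since $\|w\|_\infty\le(1+\zeta)\|g\|_{L^1}$, we conclude that

$$T^*<\infty\implies\int_0^{T^*}\|g\|_{L^1}\,dt=\infty. \tag{2.5}$$

## 3. A monotonicity inequality

Let $\langle f\rangle=\zeta^{-1}\int_If\,dz$. Define $W$ by $W_z=g$ and $\langle W\rangle=0$, and set

$$H(t)=\langle w^2+Q\rangle,\qquad M(a,t)=-Y^2W.$$

**Lemma 5.** *If $\zeta\le1$ and $q\ge0$, then $|F|+|W-(1+z^2)w|\le C\sqrt H$, and*

$$\dot M\ge Y^2\Big(kW^2+\frac H{12}\Big)-qY. \tag{3.1}$$

*Proof.* We have $g=((1+z^2)w)_z-4(zF)_z+6F$. Together with $\langle W\rangle=0$, this gives

$$W=(1+z^2)w+E,\qquad E(z)=-4zF(z)-6\int_z^\zeta F\,ds+12\langle sF(s)\rangle .$$

The first assertion follows.

Next, $(D_tW)_z=Q_z+2wg$ and $2wg=((1+z^2)w^2+2F^2)_z-6zw^2$. Hence

$$D_tW=Q+(1+z^2)w^2+2F^2-6\int_0^zsw^2ds-c_*(t).$$

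Integration by parts gives $\langle D_tW\rangle=\langle2Fg\rangle=\langle-2(1+z^2)w^2+8F^2\rangle$. Therefore

$$c_*=\big\langle Q+(3-6\zeta s+9s^2)w^2-6F^2\big\rangle .$$

Now $Y^{-2}\dot M=2wW-D_tW$ and $2wW-(1+z^2)w^2=k(W^2-E^2)$. So

$$Y^{-2}\dot M=kW^2-Q+\langle Q\rangle+B,$$

where

$$B=\langle(3-6\zeta s+9s^2)w^2\rangle+6\int_0^zsw^2ds-6\langle F^2\rangle-2F(z)^2-kE(z)^2 .$$

It remains to show that $B\ge\langle w^2\rangle/12$.

Put $z=\zeta x$, $F(\zeta y)=\zeta\Phi(y)$, $f=\Phi'$ and $E=\zeta^2\tilde E$. Let $\|\cdot\|$ be the norm of $L^2(0,1)$. Since $\zeta^2/(1+\zeta^2x^2)\le1/(1+x^2)$, we have $B\ge3(1-\zeta^2)\|f\|^2+\zeta^2B_1$, where

$$B_1=\int_0^1\big(3+9y^2-6y\mathbf 1_{y>x}\big)f^2dy-6\|\Phi\|^2-2\Phi(x)^2-\frac{\tilde E^2}{1+x^2}.$$

Because $\Phi(0)=\Phi(1)=0$,

$$6\|\Phi\|^2+2\Phi(x)^2\le\Big(\frac6{\pi^2}+\frac12\Big)\|f\|^2\le1.11\,\|f\|^2 .$$

Integration by parts gives $\tilde E=-\int_0^1\nu f\,dy$, with $\nu(y)=6y^2+(2x-6y)\mathbf 1_{y>x}$. Direct integration yields

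$$\int_0^1\nu=-1+2x+x^2,\qquad\int_0^1\nu^2=\tfrac65-4x+4x^2-4x^3+10x^4 .$$

Since $f$ has mean zero, we may subtract the mean of $\nu$ before applying Cauchy–Schwarz:

$$\tilde E^2\le\big(\tfrac15+x^2(2-8x+9x^2)\big)\|f\|^2 .$$

- If $x\le2/3$, the weight in $B_1$ is at least $2$. The last bracket is at most $\frac15+2x^2\le0.8(1+x^2)$. Hence $B_1\ge0.09\|f\|^2$.
- If $x\ge2/3$, the weight is at least $3$. The bracket is at most $\frac15+3x^2\le1.6(1+x^2)$. Hence $B_1\ge0.29\|f\|^2$.

Both constants exceed $1/12$, and $\|f\|^2=\langle w^2\rangle$. ∎

## 4. Global solutions have degenerate data

**Proposition 6.** *Let $\zeta\le1$ and let $(g_0,q)\in C^{1,\alpha}\times C^{2,\alpha}$ be a profile with $T^*=\infty$. Assume either that $q>0$, or that $g_0=0$ and $0\le q\not\equiv0$.*

*Then there are $K\ge1$ and a finite union $U\subset\{q>0\}$ of compact intervals, with $U=I$ if $q>0$, for which the following holds. For arbitrarily small $\varepsilon>0$ there is $\sigma\in C^1(U)$ such that*

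$$K^{-1}\le\sigma\le K,\qquad|\sigma'|\le|\log\varepsilon|^K,$$

$$\big|\{a\in U:|g_0'+\sigma q''|\le\varepsilon\}\big|\ge|\log\varepsilon|^{-K}. \tag{4.1}$$

*Proof.* Note that $H>0$, and put $N(t)=\int_0^t\sqrt H$. Since $k\ge\frac12$, (3.1) and Young's inequality give

$$\dot M\ge Y^2\Big(\frac{W^2}2+\frac H{24}\Big)-\frac{6q^2}H\ge\frac14\sqrt H\,|M|-\frac{6q^2}H. \tag{4.2}$$

**Step 1: labels of small density are negligible.** For $0<\kappa\le1$ put $\mathcal L=\{q\le\kappa\}$ and $\ell(t)=\int_{\mathcal L}Y^{-2}da$. By (2.2) and Hölder's inequality,

$$\zeta H\ge\kappa\int_{I\setminus\mathcal L}Y^{-3}da\ge\kappa\,\zeta^{-1/2}(\zeta-\ell)^{3/2}. \tag{4.3}$$

We claim that $\kappa$ can be fixed so that

$$H\ge c\quad(t\ge0),\qquad\ell^2\le C\sqrt H\,e^{-N/8}\quad(t\ge1). \tag{4.4}$$

If $q>0$, take $\kappa<\min q$, so that $\ell=0$.

Otherwise $g_0=0$, so $M(\cdot,0)=0$, and $\dot M>0$ on $\{q=0\}$. Hence there is $\mu>0$ such that $M(\cdot,1)\ge2\mu$ on $\mathcal L$ for all small $\kappa$. By Cauchy–Schwarz and Lemma 5,

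$$\ell^2\min_{\mathcal L}M\le\zeta\int_I|M|Y^{-4}da=\zeta\int_I|W|\,dz\le C\sqrt H. \tag{4.5}$$

As long as $\min_{\mathcal L}M\ge\mu$, we get $H\ge c_0\kappa$ with $c_0$ independent of $\kappa$. Indeed, use (4.5) if $\ell\ge\zeta/2$ and (4.3) otherwise.

Fix $\kappa$ so small that $6\kappa/c_0\le\mu\sqrt{c_0\kappa}/8$. Then (4.2) gives $\dot M\ge\sqrt H\,M/8$ on $\mathcal L$. So the bound $M\ge\mu$ persists for $t\ge1$, and $M\ge ce^{N/8}$ on $\mathcal L$. This proves (4.4).

Fix $U$ as in the statement, containing $I\setminus\mathcal L$.

**Step 2: the present value of $H$ controls its past.** Suppose $\ell(t)\le\zeta/4$, and let
$$\mathcal D(t)=\{a\notin\mathcal L:Y(a,t)\le2\}.$$
Then $\int_{\mathcal D(t)}Y^{-2}da\ge\zeta/2$. Hölder's inequality and the first inequality in (4.3) give

$$|\mathcal D(t)|\ge cH(t)^{-2}. \tag{4.6}$$

Also $\int_{\mathcal D(t)}|M(a,t)|\,da\le16\int_I|W|\,dz\le C\sqrt{H(t)}$. At every time $\tau$, (2.2) and Cauchy–Schwarz give $\int_{\mathcal D(t)}Y(a,\tau)^2da\ge|\mathcal D(t)|^2/\zeta$. Integrating the first inequality of (4.2) over $\mathcal D(t)\times[0,t]$, we obtain

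$$\int_0^tH\le CH(t)^4\big(\sqrt{H(t)}+1+t\big). \tag{4.7}$$

**Step 3: choice of time.** We have $N\ge ct$. There are arbitrarily large $t'$ with $H(t')\le N(t')^4$, because otherwise $\dot N\ge N^2$ for all large times.

Take such a $t'$ and put $N_*=N(t')$ and $\Lambda=N_*^{19}$. By (4.4), $\ell(t')$ is small. So (4.7) gives

$$\int_0^{t'}H\le\Lambda .$$

Choose $t\in[t'-2/\Lambda,\,t'-1/\Lambda]$ with $H(t)\le\Lambda^2$. Cauchy–Schwarz gives $N(t)\ge N_*-\sqrt2$. Thus $\ell(t)$ is small too, and

$$|\mathcal D(t)|\ge c\Lambda^{-4}. \tag{4.8}$$

This time $t$ is fixed for the rest of the proof.

**Step 4: bounds along trajectories.** Let $\theta=\arctan z\in[0,L]$, $G=F\cos^2\theta$ and $P=Q\cos\theta$. Then $D_t=\partial_t+2G\partial_\theta$, and

$$G_{\theta\theta}+4G=g,\qquad D_tg=P\sin\theta+P_\theta\cos\theta,\qquad\phi:=G_\theta=w-2kzF .$$

Define $\Pi=\phi^2+kQ-D_t\phi$ and $d=4D_tG$. Differentiation gives

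$$\Pi_\theta=d-2P\sin\theta,\qquad d_\theta=-4\Pi+12\phi^2+4P\cos\theta,\qquad d(0)=d(L)=0 .$$

The homogeneous problem has only the zero solution, since $\sin2L\ne0$. The sources have $L^1$ norm at most $CH$. By variation of constants,

$$|\Pi|\le CH,\qquad|\Pi_\theta|\le C(H+Q). \tag{4.9}$$

Along a trajectory put $p(\tau)=\int_0^\tau(\phi^2+kQ)$. By (4.9), $|\phi-p|\le C_1\Lambda$ on $[0,t']$. If $p(t)\ge2C_1\Lambda$, then $\dot p\ge p^2/4$ on $[t,t']$, which forces $p(t)\le4/(t'-t)\le4\Lambda$. So $p(t)\le C\Lambda$ in all cases. Using Lemma 5 and $H(t)\le\Lambda^2$, we get for every label

$$|\phi(t)|+|W(t)|+\int_0^t\big(|\Pi|+|\Pi_\theta|\big)d\tau\le C\Lambda. \tag{4.10}$$

Let $R=Y\sqrt{1+Z^2}$. Then $\dot R=-\phi R$, $\ddot R=(\Pi-kQ)R$, and $\partial_a\arctan Z=R^{-2}$. Every solution of the linear system in (2.4) satisfies $\partial_t(R^2\dot n)=qYn$. Since $qY/R^2=kQ$, it follows that

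$$\partial_t^2(Rn)=\Pi\,Rn. \tag{4.11}$$

**Step 5: hyperbolicity.** For $a\in U$, let $(m_1,n_1)$ and $(m_2,n_2)$ solve the linear system in (2.4) with data $(1,0)$ and $(0,1)$. All four components are positive at positive times. Put $\sigma(a)=n_2(a,t)/n_1(a,t)$. At time $t$,

$$q''Y-qY_{aa}=Yn_1\,(g_0'+\sigma q''). \tag{4.12}$$

The two solutions are componentwise comparable at time $1$, uniformly on $U$. The system preserves order, so $c\le\sigma\le C$.

*Growth of $Yn_1$.* Consider

$$V=qm_1n_1+Mn_1^2=Yn_1\Big(\frac{qm_1}Y-WYn_1\Big).$$

By (2.4) and (3.1),

$$\dot V\ge k\Big(\frac{qm_1}Y-WYn_1\Big)^2+\frac H{12}(Yn_1)^2\ge\sqrt{H/6}\;|V| .$$

Since $V(0)=0$, the first inequality gives $\min_UV(\cdot,1)>0$. The second then gives $V(t)\ge ce^{N_*/\sqrt6}$.

By (4.11), the function

$$\vartheta=\partial_t\log(Rn_1)=-\phi+\frac{kqm_1}{Y^2n_1}$$

satisfies $\dot\vartheta=\Pi-\vartheta^2\le|\Pi|$. Integrating from time $1$ gives $\vartheta(t)\le C\Lambda$. With (4.10), this yields $V(t)\le C\Lambda(Yn_1)^2$. Therefore, for large $N_*$,

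$$Yn_1\ge e^{N_*/6}\quad\text{on }U\text{ at time }t. \tag{4.13}$$

*Regularity of $\sigma$.* Let $\xi=R\,(n_2-\sigma n_1)/\sqrt{1+a^2}$. Then $\ddot\xi=\Pi\xi$, $\xi(0)=1$ and $\xi(t)=0$. The maximum principle for $\partial_t(R^2\dot n)=qYn$ gives $0\le n_2-\sigma n_1\le1$ on $[0,t]$. Hence $0\le\xi\le R$.

Differentiate the equation for $\xi$ in $a$, multiply by $\xi$, and integrate by parts in time. Since $\xi_a$ vanishes at both ends,

$$-\partial_a\dot\xi(a,0)=\int_0^t\Pi_\theta R^{-2}\xi^2\,d\tau=O(\Lambda).$$

On the other hand, $-\dot\xi(a,0)=\phi(a,0)+q\sigma/(1+a^2)$. Thus $|\sigma'|\le C\Lambda$ on $U$.

**Step 6: conclusion.** Let $f=g_0'+\sigma q''$, so that $[f]_{C^\alpha}\le C\Lambda$ on each component of $U$. Put $h=e^{-N_*/48}$ and $\varepsilon=h^{\alpha/2}$. Divide $U$ into intervals with lengths between $h/2$ and $h$.

Suppose that one of these intervals contains a point where $|f|>\varepsilon$. Then $|f|\ge\varepsilon/2\ge e^{-N_*/12}$ throughout it. In the coordinate $b=\int q^{-2}da$, (4.12) and (4.13) give

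$$|\partial_b^2(Y/q)|=q^2|qY_{aa}-q''Y|\ge ce^{N_*/12}.$$

If $|\varphi''|\ge A$ on an interval, then $|\{|\varphi|\le A'\}|\le C\sqrt{A'/A}$ there. So our interval meets $\mathcal D(t)$ in measure at most $Ce^{-N_*/24}$.

All such intervals together meet $\mathcal D(t)$ in measure at most $Ce^{-N_*/48}$. On the remaining intervals $|f|\le\varepsilon$. By (4.8),

$$|\{|f|\le\varepsilon\}|\ge c\Lambda^{-4}-Ce^{-N_*/48}.$$

Since $\Lambda=N_*^{19}$ and $|\log\varepsilon|=\alpha N_*/96$, the proposition follows. ∎

## 5. Proof of Theorem 1

In each case we assume $T^*=\infty$ and show that the set in (4.1) has measure at most $C\varepsilon^c$. This contradicts Proposition 6.

**Parts (b) and (c).** Here $g_0'q''\ge0$, so
$$|g_0'+\sigma q''|\ge K^{-1}(|g_0'|+|q''|).$$
On the compact set $U$, the right side has finitely many zeros, each of finite order. The bound follows.

If $q$ is analytic and $q''$ has a zero of infinite order, then $q''\equiv0$. Since $q'(0)=0$, $q$ is then constant.

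**Part (a).** A profile is determined by $q(0)$ and by $X=(g_0',q'')\in C^\alpha(I;\mathbb R^2)$. For a dyadic subinterval $J=[a,b]$ of $I$, put

$$\Delta_JX=|J|^{-\alpha}\Big(X\big(\tfrac{a+b}2\big)-\tfrac12X(a)-\tfrac12X(b)\Big).$$

By Ciesielski's theorem [C], the map $X\mapsto(X(0),X(\zeta),(\Delta_JX)_J)$ is an isomorphism of $C^\alpha$ onto $\ell^\infty$.

Let $A_J$ be the $2\times2$ matrix with rows $\Delta_{J^-}X$ and $\Delta_{J^+}X$, where $J^\pm$ are the halves of $J$. Let $\mathcal O$ be the set of profiles with $q>0$ for which the least singular values of the $A_J$ have a positive infimum.

The set $\mathcal O$ is open. It is also dense. Indeed, the matrices $A_J$ can be changed independently, and every matrix is within $\eta$ of one whose singular values are at least $\eta$.

Take a profile in $\mathcal O$, with $\varepsilon,\sigma$ from Proposition 6, and let $f=g_0'+\sigma q''$. Let $J$ be dyadic with $\varepsilon\le|J|\le\sqrt\varepsilon$. Put $f_J=g_0'+\sigma_Jq''$, where $\sigma_J$ is the value of $\sigma$ at the midpoint of $J$.

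Since $|A_J(1,\sigma_J)^T|\ge c$, we have $\max_J|f_J|\ge c|J|^\alpha$. Also $[f_J]_{C^\alpha}\le C$. So $|f_J|\ge\frac c2|J|^\alpha$ on a dyadic subinterval of length $2^{-p}|J|$, with $p$ independent of $J$ and $\varepsilon$.

On $J$ we have $|f-f_J|\le C|\log\varepsilon|^K|J|$. Both this error and $\varepsilon$ are $o(|J|^\alpha)$, uniformly as $\varepsilon\to0$. Hence $|f|>\varepsilon$ on that subinterval.

Apply this at every $p$-th dyadic generation between the scales $\sqrt\varepsilon$ and $\varepsilon$. We get

$$|\{|f|\le\varepsilon\}|\le C(1-2^{-p})^{|\log_2\varepsilon|/(2p)}=C\varepsilon^c.\qquad∎$$

## 6. Proof of Theorem 2

Regard $Y$ and $Z$ as known coefficients. By (2.1)–(2.3),

$$\dot\gamma=Yq'+qY(-v),\qquad\partial_t(-v)=Y^{-2}\Big(k\gamma+\int_0^a2Zk^2Y^{-2}\gamma\,da'\Big).$$

This is a linear system for $(\gamma,-v)$ with nonnegative coefficients, and $v|_{t=0}=0$. Picard iteration shows that $\gamma$, $\dot\gamma=Q_z$, $-v$ and $w_z$ are all nonnegative in case (a). They are all nonpositive in case (b).

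### Case (b): basic inequalities

Put
$$y(t)=Y(0,t),\qquad\eta=\log(Y/y),\qquad J=\int_0^a|\gamma|\,da',\qquad d=q(0)-q(a).$$
The function $\eta\ge0$ is nondecreasing in $a$. We have $\dot\eta=\int_0^Z|w_z|\,dz$ and $\dot J=\int_0^a(|q'|Y+qY_a)\,da'$. Hence

$$\dot\eta\ge\frac{e^{-2\eta}J}{(1+\zeta^2)y^2},\qquad\dot J\ge y\big(d+q(a)(e^\eta-1)\big), \tag{6.1}$$

$$\dot\eta\le\frac{(1+\zeta)J}{y^2},\qquad\dot J\le y\big(e^\eta d+q(0)(e^\eta-1)\big). \tag{6.2}$$

The function $w$ is nonincreasing with mean zero, so

$$-\frac{\dot y}y=w(0)=\langle w(0)-w\rangle\ge\Big(1-\frac Z\zeta\Big)\dot\eta\ge0. \tag{6.3}$$

Since $\delta$ is monotone, the integral in (1.4) is finite exactly when

$$\sum_j2^{-j/2}\log_+\frac1{\delta(b4^{-j})}<\infty. \tag{6.4}$$

Here $b>0$ is any fixed number, and the sum is over $j\ge0$ with $b4^{-j}\le\zeta$.

### Case (b): a finite integral implies blow-up

Let $\epsilon=2^{-j}$, and let $\mathcal T_j$ be the interval of times at which $\epsilon/2<y\le\epsilon$. These intervals, for $j\ge0$, cover $[0,T^*)$. If $\mathcal T_j$ is nonempty, let $t_j$ be its first point.

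Put $a_j=\zeta\epsilon^2/8$. For $a\le a_j$ and times in $\mathcal T_j$, we have $Z\le a/y^2\le\zeta/2$. By (6.3), $\eta(a,\cdot)$ increases by at most $2\log2$ on $\mathcal T_j$.

Choose $a=a_j$ if $\eta(a_j,t_j)\le1$. Otherwise choose $a<a_j$ with $\eta(a,t_j)=1$. Then $\eta\le3$ on $\mathcal T_j$. Since $d+q(a)=q(0)>0$, (6.1) gives

$$\dot\eta\ge c\epsilon^{-2}J,\qquad\dot J\ge c\epsilon(d+\eta).$$

Thus $A=d+\eta+\epsilon^{-3/2}J$ satisfies

$$\dot A\ge c\epsilon^{-1/2}A,\qquad A(t_j)\ge\min\{1,\delta(a_j)\}.$$

On the other hand, $d+\eta\le C$ and $\int_{\mathcal T_j}\epsilon^{-2}J\,dt\le C$. So every subinterval of $\mathcal T_j$ of length $\epsilon^{1/2}$ contains a time at which $A\le C$. Therefore

$$|\mathcal T_j|\le C2^{-j/2}\Big(1+\log_+\frac1{\delta(a_j)}\Big).$$

Summing over $j$ and using (6.4) gives $T^*<\infty$.

### Case (b): blow-up implies a finite integral

Suppose $T^*<\infty$. We have

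$$\frac d{dt}\|g\|_{L^1}=2\int_Iw|g|\,dz+Q(0)-Q(\zeta)\le-2\frac{\dot y}y\|g\|_{L^1}+\frac{q(0)}y .$$

If $y$ were bounded below, this would contradict (2.5). So $y\downarrow0$. For $j\ge1$, let $t_j$ be the first time at which $y=2^{-j}$.

Fix $a=4^{1-j}\zeta$. Since $aY(a,t_j)^{-2}\le Z\le\zeta$, we have $\eta(a,t_j)\ge\log2$. Until $\eta$ reaches $\log2$, (6.2) shows that $A=\delta(a)+\eta+y^{-3/2}J$ satisfies

$$\dot A\le\Big(Cy^{-1/2}-\frac32\frac{\dot y}y\Big)A,\qquad A(0)\le2\delta(a).$$

Hence $\delta(a)>0$, and

$$\log_+\frac1{\delta(4^{1-j}\zeta)}\le C\Big(1+j+\int_0^{t_j}y^{-1/2}dt\Big).$$

Finally,

$$\sum_j2^{-j/2}\int_0^{t_j}y^{-1/2}dt\le\int_0^{T^*}y^{-1/2}\sum_{j:\,2^{-j}\le y}2^{-j/2}\,dt\le CT^*.$$

This proves (6.4).

### Case (a)

Suppose the profile is not hydrostatic. Since $\dot\gamma\ge Yq'$, we have $g(t)\not\equiv0$ for $t>0$. By (2.1), $w_z(\zeta,t)>0$. Hence $v(\zeta,t)<0$ and $Q_z(\zeta,t)>0$. Restarting at a positive time, we may assume $q'(\zeta)>0$.

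Now measure labels from the wall:

$$y=Y(\zeta,t),\quad\eta=\log\frac{Y(\zeta-a,t)}y,\quad J=\int_{\zeta-a}^\zeta\gamma\,da',\quad d=q(\zeta)-q(\zeta-a).$$

Here $Y$ is nonincreasing and $w_z\ge g/(1+\zeta^2)\ge0$. So (6.1) and (6.3) hold with $q(a)$, $w(0)$, $Z$ replaced by $q(\zeta-a)$, $w(\zeta)$, $\zeta-Z(\zeta-a,t)$.

The blow-up argument in case (b) used only these inequalities and the monotonicity of $\eta$. Since $d\ge ca$, the resulting series converges, and $T^*<\infty$. ∎

## 7. Localization

**Proof of Theorem 3.** We work in $\mathcal B=\Omega\cap\{x_2>0,\ r=|x|<1\}$, on a compact time interval in $[0,\min\{T,T^*\})$. Constants may now depend on this interval.

Put $\varrho=1$ in the Boussinesq case. The field $u$ is tangent to both sides of $\mathcal B$, so $|u|\le Cr$. In both cases $\operatorname{div}(\varrho u)=0$, the function $\rho$ is transported, and

$$(\partial_t+u\cdot\nabla)\omega=\varrho^{-3}\partial_2\rho-\omega\operatorname{div}u=\partial_2\rho+O(r).$$

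Let $(\bar u,\bar\rho)$ be the scale-invariant solution with the given profile. Put $\hat u=u-\bar u$, $\hat\omega=\omega-\bar\omega$ and $X=(\hat\omega,\nabla(\rho-\bar\rho))$. Since $|\nabla\bar\omega|+|\nabla^2\bar\rho|\le C/r$, subtracting the equations gives

$$|(\partial_t+u\cdot\nabla)X|\le C\big(|X|+|\nabla\hat u|+|\hat u|/r+r\big). \tag{7.1}$$

For a small fixed $\beta>0$, define

$$\|f\|_\lambda^2=\int_{\mathcal B}|f|^2\,\mathsf w\,dx,\qquad\mathsf w=r^{-2}\operatorname{sech}^2\big(\beta(\log r+\lambda)\big).$$

If $f$ is bounded and tends to $0$ at the corner, then $\|f\|_\lambda=o(1)$ as $\lambda\to\infty$.

Write $\varrho u-\bar u=\nabla^\perp\psi$, with $\psi=0$ on the two sides. Put $\chi\psi=r^2\Phi$ and $s=\log r$. On the strip $\mathbb R\times(0,L)$, where $L=\arctan\zeta$, the function $\Phi$ has zero boundary values and

$$\big((\partial_s+2)^2+\partial_\theta^2\big)\Phi=\chi\hat\omega+O(r)\mathbf 1_{r<1}.$$

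Since $L<\pi/2$, the symbol satisfies

$$|(2+i\xi)^2-(j\pi/L)^2|\ge\xi^2+(j\pi/L)^2-4\ge c(\xi^2+j^2),\qquad j\ge1.$$

This gives the $L^2\to H^2$ estimate for the Dirichlet problem. Apply it to $\operatorname{sech}(\beta(s+\lambda))\Phi$ and absorb the commutators, which are $O(\beta)$. We obtain

$$\|\nabla\hat u\|_\lambda+\|\hat u/r\|_\lambda\le C\|\hat\omega\|_\lambda+o(1).$$

Also $|\operatorname{div}(\mathsf wu)|\le C\mathsf w$. Therefore (7.1) yields

$$\frac d{dt}\|\chi X\|_\lambda^2\le C\|\chi X\|_\lambda^2+o(1).$$

By hypothesis $\|X(0)\|_\lambda\to0$. Gronwall's inequality gives $\|X(t)\|_\lambda\to0$.

The function $(|g(z,t)|-\|\omega(t)\|_\infty)_+$ is homogeneous of degree zero and bounded by $|\hat\omega|$. Its norm thus tends to zero, so it vanishes. Hence $\|g(t)\|_\infty\le\|\omega(t)\|_\infty$. If $T>T^*$, this contradicts (2.5). ∎

**Proof of Corollary 4.** These data lie in the local well-posedness class of [EJ], have finite energy, and have tangent profile $(g_0,q)$. In case (ii), $q'\le0$ on $I$ and $\delta(a)\ge ca^2$, so $T^*<\infty$ by Theorem 2(b). In both cases, Theorem 3 and the continuation criterion of [EJ] give the blow-up.

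In case (ii), $\omega$ and $\rho$ are supported in the image of $\operatorname{supp}\rho_0$ under the flow. Before blow-up the flow is bi-Lipschitz, fixes $0$ and preserves $\partial\Omega$. So $\operatorname{dist}(x,\partial\Omega)\ge c(t)|x|$ on the support.

For the scale-invariant solution, (2.2) gives $g=Q=0$ on $[Z(b,t),\zeta]$, and $Z(b,t)<\zeta$. ∎
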